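\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Stabilisers in the handlebody group]{Retracts and quadratically distorted stabilisers in the handlebody group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stabiliser of a multimeridian is a Lipschitz retract of the handlebody group, and that the stabiliser of any multicurve is finitely generated and at most exponentially distorted. In genus two, all these stabilisers are undistorted. In every higher genus there is a curve whose stabiliser has exactly quadratic distortion.
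\end{abstract}
\maketitle

\section{Introduction}

The handlebody group $\Hb(V)$ of a handlebody $V$ of genus $g\geq 2$ consists of those mapping classes of $\partial V$ which extend over $V$. This article concerns the geometry of the stabiliser $\Stab(\alpha)<\Hb(V)$ of an arbitrary multicurve $\alpha$. The basic examples are \emph{meridians}, which bound discs in $V$, and \emph{primitive} curves, which cross some meridian exactly once.

For finitely generated groups $G<H$, the \emph{distortion} of $G$ is the growth type of the function
\[ n\mapsto\max\{\|f\|_G : f\in G,\ \|f\|_H\leq n\}. \]
If it is linear, $G$ is \emph{undistorted}. A subgroup $G$ is a \emph{Lipschitz retract} if there is a map $r:H\to G$, equal to the identity on $G$, so that $r(f)^{-1}r(fs)$ takes finitely many values as $f$ ranges over $H$ and $s$ over a finite generating set. A Lipschitz retract is finitely generated and undistorted.

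Hensel \cite{Hen} proved that stabilisers of multimeridians are undistorted, and that stabilisers of primitive curves are exponentially distorted for $g\geq3$. We prove the following.

\begin{theorem}\label{thm:retract}
Let $V$ be a handlebody or compression body, and let $\delta$ be a multimeridian. Then $\Stab(\delta)$ is a Lipschitz retract of $\Hb(V)$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $V$ be a handlebody of genus $g$, and let $\alpha$ be any multicurve on $\partial V$.
\begin{enumerate}[i)]
\item $\Stab(\alpha)$ is finitely generated and at most exponentially distorted.
\item If $g=2$, then $\Stab(\alpha)$ is undistorted.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:quadratic}
Every handlebody of genus $g\geq3$ carries a non-separating curve whose stabiliser has exactly quadratic distortion in the handlebody group. For $g\geq4$ there is also a separating curve with this property.
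\end{theorem}

The model for such results is the work of Handel and Mosher \cite{HM} on $\Out(F_n)$. They construct Lipschitz retractions onto stabilisers of free splittings, and show that the stabiliser of a free factor system is either a Lipschitz retract or at least exponentially distorted. Theorem~\ref{thm:retract} is the handlebody counterpart of the first result. The argument of \cite{Hen} does not give a retraction, since it projects one path at a time and makes choices along the whole path. A retraction has further consequences; for instance, it bounds the Dehn function of the subgroup by that of the ambient group \cite{HM}.

The results of \cite{HM} and \cite{Hen} suggest that every curve stabiliser should be either undistorted or exponentially distorted. Theorems~\ref{thm:all} and~\ref{thm:quadratic} show that this dichotomy holds only in genus two. We do not classify the distortion of all stabilisers in higher genus, and we do not know if further growth types occur.

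Finite generation in Theorem~\ref{thm:all} answers a question of Andrew, Hensel, Hughes and Wade \cite[Problem~1]{AHHW}. It was known for multimeridians, primitive curves and primitive annuli \cite{Hen}, and follows from the theory of Haken manifolds if $\partial V-\alpha$ is incompressible (see \cite{McC1}). In genus two, undistortion was known for multimeridians and primitive curves \cite{HH,Hen}.

A \emph{primitive annulus} is a pair of primitive curves bounding a properly embedded annulus in $V$. Hensel showed that separating primitive annuli have exponentially distorted stabilisers for $g\geq4$, and left open whether this bound is optimal \cite[Remark~4.4]{Hen}. It is.

\begin{proposition}\label{prop:annulus}
In genus three, a separating primitive annulus whose boundary curves are not isotopic has undistorted stabiliser.
\end{proposition}

\medskip
For Theorem~\ref{thm:retract}, proved in Section~\ref{sec:meridians}, we surger meridian systems off $\delta$, as in \cite{Hen}. The new point is that a basepoint on $\delta$ singles out one surgery, which can be read off from a map to a tree. The use of basepoints to remove choices is in the spirit of \cite{HM}. Theorem~\ref{thm:all} and Proposition~\ref{prop:annulus} are proved in Section~\ref{sec:multi}, starting from a classical exchange argument for discs (compare \cite{Zie}). The stabilisers in Theorem~\ref{thm:quadratic} are essentially surface braid groups, and are studied in Section~\ref{sec:quadratic}. The lower bound comes from conjugating point-pushes, as in \cite{BFP,HM,Hen}, but by a twist instead of a pseudo-Anosov map. The main work is the upper bound, for which we project the handlebody group to an extension of the braid group by a single Dehn twist.

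\section{Preliminaries}

We write $x\lesssim y$ if $x\leq Ky+K$ for a constant $K$ depending only on the fixed data.

\subsection{Surface Basics}
Curves are simple and essential, and are usually considered up to isotopy. Subsurfaces are connected and essential, and may be annuli. A set of curves \emph{cuts} a subsurface $Z$ if it cannot be isotoped off $Z$. We write $d_Z$ for the subsurface projection distance of Masur and Minsky \cite{MM}. A \emph{marking} is a complete clean marking, viewed as the set of its base curves and transversals. The mapping class group acts properly and cocompactly on the marking graph, whose metric we call $d$. The translates of a fixed finite filling set of curves can be used in place of markings, at the cost of changing constants.

We need the following standard facts.
\begin{enumerate}[(S1)]
\item If curves $\gamma,\gamma'$ cut $Z$, then $d_Z(\gamma,\gamma')$ is bounded in terms of $i(\gamma,\gamma')$. More generally, if $Z$ and $\gamma'$ lie in a subsurface $Q$ and each component of $\gamma\cap Q$ meets $\gamma'$ at most $K$ times, then $d_Z(\gamma,\gamma')$ is bounded in terms of $K$. For markings, $d_Z(\nu,\nu')\lesssim d(\nu,\nu')$. See \cite[Section~2]{MM}.
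\item If $d_Z(\nu,\nu')\leq K$ for all $Z$, then $d(\nu,\nu')$ is bounded in terms of $K$ \cite[Theorem~6.12]{MM}. Consequently, for a fixed marking $\nu$ and curve $a$, the mapping classes $f$ with $d_Z(\nu,f\nu)\leq K$ for all $Z$ other than the annulus about $a$ lie in finitely many cosets $\langle T_a\rangle f_i$.
\item For each marking $\nu$ and multicurve $C$ there is a marking $\nu_C$ whose base contains $C$, so that $d_Z(\nu,\nu_C)$ is uniformly bounded for all $Z$ not cut by $C$ \cite{BM}. By (S1) and (S2), $d(\nu_C,\nu'_C)$ is bounded in terms of $d(\nu,\nu')$.
\item There is $M$ so that if $\partial Z$ cuts a non-annular subsurface $R$ and $d_R(\partial Z,\nu)\geq M+d_R(\nu,\nu')$, then $d_Z(\nu,\nu')\leq M$. This is the bounded geodesic image theorem \cite{MM} if $Z\subset R$, and Behrstock's inequality \cite{Beh} otherwise.
\item In the mapping class group, stabilisers of finite sets of curves and groups of multitwists about a multicurve are finitely generated and undistorted \cite{MM}. For a fixed marking $\nu$, the number $i(\nu,f\nu)$ is at most exponential in $\|f\|$, and $\|f\|$ is at most polynomial in $i(\nu,f\nu)$ (combine \cite{MM} with \cite{CR}).
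\end{enumerate}

\subsection{Handlebodies and Surgeries}
Let $V$ be a compression body, possibly a handlebody, whose outer boundary $\Sigma$ has genus at least two. The group $\Hb(V)$ of mapping classes of $\Sigma$ which extend over $V$ is finitely generated \cite{McC1}. A multimeridian is a \emph{filling meridian system} if its discs cut $V$ into balls and trivial interval bundles over closed surfaces. In a handlebody, it is a \emph{cut system} if the result is a single ball.

If two disc systems meet in arcs, an \emph{outermost subdisc} of one of them is a subdisc which is cut off by an intersection arc and contains no other. The part of its boundary lying on $\Sigma$ is a \emph{wave}. We use the following facts; see \cite[Section~2.2]{Hen} for the first three, and \cite{McC2} for the last.
\begin{enumerate}[(H1)]
\item A mapping class taking some filling meridian system to a filling meridian system lies in $\Hb(V)$.
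\item Any two filling meridian systems are joined by a sequence of such systems in which consecutive terms are nested.
\item Surgering a disc of a cut system along an outermost subdisc of another system gives two discs. One of them can replace the original disc in the cut system.
\item No nontrivial power of the Dehn twist about a non-meridian lies in the handlebody group.
\end{enumerate}

Cutting a handlebody $V$ along a non-separating meridian $\delta$ gives a handlebody $U$. We call the two copies of the disc in $\partial U$ the \emph{feet} of $\delta$.

\begin{lemma}\label{lem:unique}
Let $\alpha$ be a family of disjoint curves on $\partial U$, missing the feet, so that each component of $\partial U-\alpha$ is $\pi_1$-injective in $U$.
\begin{enumerate}[i)]
\item $\delta$ is the only non-separating meridian of $V$ disjoint from $\alpha$.
\item Suppose that the feet lie in different components of $\partial U-\alpha$. Then every meridian $m\neq\delta$ crosses $\alpha$. If $m$ crosses $\delta$, then each of its waves with respect to $\delta$ crosses $\alpha$.
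\end{enumerate}
\end{lemma}
\begin{proof}
Put all curves in minimal position. A meridian $m\neq\delta$ disjoint from $\alpha\cup\delta$ is null-homotopic in $U$, and so bounds a disc in $\partial U-\alpha$. This disc contains both feet, and therefore $m$ is separating.

Now suppose that $m$ has a wave $w$ which is disjoint from $\alpha$ and has its endpoints on, say, the first foot. Then $w$ and an arc on the boundary of that foot bound a disc in $\partial U-\alpha$ not containing the first foot. As $w$ is essential, this disc contains the second foot. This proves ii). Moreover, every arc of $m-\delta$ starting at the second foot is trapped in the disc, and so ends at the first foot. Counting $w$, there are more endpoints on the first foot than on the second, which is absurd. This proves i).
\end{proof}

\section{Meridian Stabilisers}\label{sec:meridians}

In this section we prove Theorem~\ref{thm:retract}. Throughout, $V$ is a compression body with outer boundary $\Sigma$, and $\delta$ is a multimeridian.

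\subsection{Surgery and Trees}
Fix a hyperbolic metric on $\Sigma$ and realise curves as geodesics. On each component of $\delta$, choose a basepoint which lies on no other closed geodesic. Let $\widetilde\Sigma$ be the preimage of $\Sigma$ in the universal cover of $V$. A meridian lifts to separating closed curves in $\widetilde\Sigma$. By Dehn's lemma, any curve with closed lifts is a meridian.

Let $C$ be a filling meridian system. If it contains components of $\delta$, we represent these by nearby parallel copies. Let $T_C$ be the tree dual to the lifts of $C$. Choose a $\pi_1(V)$-equivariant map $\varphi:\widetilde\Sigma\to T_C$ which is transverse to the midpoints of edges, so that the preimage of each midpoint is the corresponding lift. Choose a thin collar $N=\delta\times[-1,1]$ which meets $C$ in fibres.

We change $\varphi$ over $N$ to an equivariant map $\psi:\widetilde\Sigma\to T_C$ which is constant on each lift of a component of $\delta$. Let $\widetilde\delta$ be such a lift, with basepoint $x$. For $y\in\widetilde\delta$, let $\psi$ map the half fibre from $(y,0)$ to $(y,\pm1)$ at constant speed onto the geodesic from $\varphi(x)$ to $\varphi(y,\pm1)$.

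The level sets of $\psi$ are easy to describe. Let $\widetilde c$ be a lift of a curve of $C$, and let $e$ be the corresponding midpoint. If $\widetilde c$ meets $\widetilde\delta$, it divides $\widetilde\delta$ into intervals which lie alternately on the two sides of $\widetilde c$. Select the intervals on the side not containing $x$. Then $\psi^{-1}(e)$ is obtained from $\widetilde c$ by deleting its intersection with the collars, and inserting a parallel copy of each selected interval on both sides of $\widetilde\delta$. In particular, $\psi^{-1}(e)$ is a finite union of closed curves, whose isotopy classes depend only on $\widetilde c$.

The preimage under $\psi$ of all midpoints descends to a union $\widehat C\subset\Sigma-\delta$ of disjoint simple closed curves. Let $C^\delta$ be the multicurve formed by $\delta$ and the essential components of $\widehat C$, with isotopic curves identified.

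\begin{lemma}\label{lem:projected}
$C^\delta$ is a filling meridian system. If $C\subset D$, then $C^\delta\subset D^\delta$. If $\delta\subset C$, then $C^\delta=C$.
\end{lemma}
\begin{proof}
The last two claims follow from the description of the level sets. The curves of $\widehat C$ have closed lifts, so $C^\delta$ is a multimeridian.

A lift of a component of $\Sigma-\widehat C$ is mapped by $\psi$ to a connected set containing no midpoints. Hence the image of its fundamental group in $\pi_1(V)$ fixes a vertex of $T_C$. Erasing inessential curves only adds discs to these regions, so the same holds for the components of $\Sigma-C^\delta$.

Consider a piece obtained by cutting $V$ along $C^\delta$. It is a compression body, and its fundamental group is a free factor of $\pi_1(V)$ carried by a component of $\Sigma-C^\delta$. Vertex stabilisers in $T_C$ are trivial or closed surface groups, so the same is true for this free factor. Hence the piece is a ball or a trivial interval bundle.
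\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{lem:crossing}
Let $C\subset D$ be filling meridian systems, and let $\gamma$ be a curve with $i(\gamma,D)\leq K$. Let $Q$ be a component of $\Sigma-C^\delta$, and let $c\in D^\delta$ be a non-peripheral curve in $Q$. Then each component of $\gamma\cap Q$ meets $c$ at most $K+4$ times.
\end{lemma}
\begin{proof}
Construct $\psi$ and $\widehat D$ from $D$, using a collar $N$ which also meets $\gamma$ in fibres. (Perturb $\gamma$ slightly if it passes through a point of $D\cap\delta$.) Let $\widehat c$ be a component of $\widehat D$ isotopic to $c$. If $\gamma$ does not cross $\delta$, then $i(\gamma,\widehat c)\leq K$ and we are done.

Otherwise, a component $\kappa$ of $\gamma\cap Q$ is an arc. Lift it to $\HH$. Let $L$, $\widetilde Q$ and $\widetilde Y$ be the lifts of $\gamma$, of $Q$, and of a component of $\Sigma-\delta$ which contain the lifted arc. The points of $\kappa\cap c$ correspond to the lifts of $c$ in $\widetilde Q$ which cross $L$. These lie in a single $\pi_1(Q)$-orbit. The curves $c$ and $\widehat c$ are isotopic in $\Sigma-\delta$. We therefore obtain equally many lifts of $\widehat c$ in $\widetilde Y$, again in one orbit, whose endpoints link those of $L$. They are disjoint, and each of them meets the arc $L\cap\widetilde Y$.

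Now apply the map $\HH\to\widetilde\Sigma\to T_D$. By Lemma~\ref{lem:projected}, the image of $\pi_1(Q)$ in $\pi_1(V)$ is trivial or the group of an inner boundary component, so it fixes a vertex $v$ of $T_D$. Hence our lifts of $\widehat c$ are mapped to midpoints which all have the same distance from $v$.

The arc $L\cap\widetilde Y$ consists of two half fibres of $N$ and a middle part. The middle part passes through midpoints at most $K$ times. Each half fibre is mapped at constant speed to a geodesic, which contains at most two points at a given distance from $v$. This gives the bound $K+4$.
\end{proof}

\subsection{Construction of the retraction}

\begin{lemma}\label{lem:nested}
For each $K$ there is $K'$ with the following property. If $C\subset D$ are filling meridian systems and $\nu$ is a marking with $i(\nu,D)\leq K$, then $d(\nu_{C^\delta},\nu_{D^\delta})\leq K'$.
\end{lemma}
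\begin{proof}
By (S2), it suffices to bound $d_Z(\nu_{C^\delta},\nu_{D^\delta})$ for all $Z$. Recall that $C^\delta\subset D^\delta$. If $C^\delta$ cuts $Z$, both markings project close to $C^\delta$. If $D^\delta$ does not cut $Z$, both project close to $\nu$.

In the remaining case, $Z$ lies in a component $Q$ of $\Sigma-C^\delta$, and is cut by a curve $c\in D^\delta$ which is non-peripheral in $Q$. Let $\gamma$ be a curve of $\nu$ cutting $Z$. Then $\nu_{C^\delta}$ projects close to $\gamma$, and $\nu_{D^\delta}$ projects close to $c$. By Lemma~\ref{lem:crossing} and (S1), $d_Z(\gamma,c)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Fix a filling meridian system $C\supset\delta$ and a marking $\mu$ whose base contains $C$. For $f\in\Hb(V)$, put
\[ \rho(f)=(f\mu)_{(fC)^\delta}. \]
If $f\in\Stab(\delta)$, then $(fC)^\delta=fC$ and we take $\rho(f)=f\mu$.

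For each generator $s$ of $\Hb(V)$, fix a sequence $C=C_0,\ldots,C_k=sC$ as in (H2). The numbers $i(f\mu,fC_j)$ do not depend on $f$. By Lemma~\ref{lem:nested}, $\rho(f)$ is thus a bounded distance from $(f\mu)_{(fsC)^\delta}$. By (S3), the latter is a bounded distance from $\rho(fs)$.

The base of $\rho(f)$ contains a filling meridian system containing $\delta$. Markings with two nested distinguished subsets of their base fall into finitely many mapping class group orbits. By (H1), the markings $\rho(f)$ therefore lie in finitely many $\Stab(\delta)$-orbits. So we can choose $r(f)\in\Stab(\delta)$ with $d(r(f)\mu,\rho(f))$ bounded, and with $r(f)=f$ for $f\in\Stab(\delta)$. The elements $r(f)^{-1}r(fs)$ move $\mu$ a bounded distance, and hence are finite in number.
\end{proof}

\section{Multicurve Stabilisers}\label{sec:multi}

From now on $V$ is a handlebody, and $\Sigma=\partial V$. In this section $\alpha$ is a multicurve.

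\subsection{Upper distortion bounds}
Fix a marking $\mu$, and write $|X|=i(X,\mu)$ for a finite set $X$ of curves. This is comparable to the length of $X$ in a fixed hyperbolic metric. Fix a cut system $C_0$, put $w=i(C_0,\alpha)$, and let $\mathcal C$ be the set of cut systems $C$ with $i(C,\alpha)\leq w$.

\begin{lemma}\label{lem:exchange}
Any $C,C'\in\mathcal C$ with $|C|,|C'|<L$ are joined by a sequence of at most $i(C,C')+1$ steps in $\mathcal C$, so that consecutive systems are disjoint and each system $C''$ in the sequence satisfies $|C''|<(w+1)L$.
\end{lemma}
\begin{proof}
Put $C,C',\alpha,\mu$ in minimal and general position, and choose discs for $C$ and $C'$ which meet in arcs. Define the \emph{weight} of an arc or curve on $\Sigma$ by counting each of its intersection points with $\alpha$ as $L$, and each with $\mu$ as $1$. The weight of a subdisc is that of the part of its boundary on $\Sigma$. Both systems have total weight less than $(w+1)L$.

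If the systems intersect, choose an outermost subdisc $E$ of least weight among all outermost subdiscs of both systems. Say that it belongs to $C'$, and that its intersection arc divides a disc $D$ of $C$ into $D_1$ and $D_2$. Each $D_i$ contains an outermost subdisc, so it weighs at least as much as $E$. Hence neither $D_1\cup E$ nor $D_2\cup E$ weighs more than $D$. By (H3), one of them can replace $D$.

After a small push, the new cut system is disjoint from $C$ and has fewer intersection arcs with $C'$. We repeat this, without tightening the curves, until the two systems are disjoint. All systems that occur have weight less than $(w+1)L$. They therefore lie in $\mathcal C$ and satisfy the required bound.
\end{proof}

\begin{lemma}\label{lem:short}
Let $X_0$ be a finite labelled set of curves. Every $X$ in its mapping class group orbit has the form $hX_0$, with $\|h\|_{\Mcg(\Sigma)}$ bounded by a polynomial in $|X|$.
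\end{lemma}
\begin{proof}
Realise $X$ and $\mu$ by geodesics, slightly perturbed into general position. Their union is a graph of length $\lesssim|X|$ whose complementary regions are discs. Successively delete edges outside $X$ which separate two different regions or have a free end. In the resulting graph $\Theta\supset X$, all regions are discs, and each component of $\Sigma-X$ contains exactly one of them. By Euler's formula, $\Theta$ has boundedly many edges once vertices of valence two are ignored.

Hence there is a finite list of graphs $\Theta_i$, each containing a representative of $X_0$, so that some homeomorphism $h$ takes some $(\Theta_i,X_0)$ to $(\Theta,X)$. The curves of $\mu$ are homotopic to edge loops of bounded length in each $\Theta_i$. So $|h\mu|\lesssim|X|$, and (S5) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}~i)]
Consider triples $(C,C',\alpha)$ with $C,C'\in\mathcal C$ disjoint. Their intersection numbers are bounded, so they lie in finitely many mapping class group orbits. Choose one such triple from each orbit and call it \emph{standard}. Call the cut systems in these triples, and also $C_0$, standard.

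For standard $E$, let $G_E$ be the group of mapping classes preserving both $E$ and $\alpha$. It lies in $\Stab(\alpha)$ by (H1). By (S5), it is finitely generated and undistorted in $\Mcg(\Sigma)$. For each pair of standard systems in the same $\Stab(\alpha)$-orbit, fix an element of $\Stab(\alpha)$ taking one to the other. Let $\mathcal S$ be the finite set consisting of these elements and of generators for the groups $G_E$.

Let $f\in\Stab(\alpha)$ have norm $n$ in $\Mcg(\Sigma)$. By (S5) there is $L$, at most exponential in $n$, which exceeds $n$, $|C_0|$ and $|fC_0|$. Lemma~\ref{lem:exchange} gives a sequence $C_0,\ldots,C_k=fC_0$ in $\mathcal C$ with $k\lesssim L^2$ and $|C_j|\lesssim L$. By Lemma~\ref{lem:short}, for $0\leq j<k$ there is a mapping class $h_j$, of norm at most polynomial in $L$, which takes a standard triple to $(C_j,C_{j+1},\alpha)$. By (H1), $h_j\in\Stab(\alpha)$. Put $h_{-1}=1$ and $h_k=f$.

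For $0\leq j\leq k$, the element $h_{j-1}^{-1}h_j$ takes the standard system $E=h_j^{-1}C_j$ to the standard system $h_{j-1}^{-1}C_j$. It is thus the product of an element of $\mathcal S$ and an element of $G_E$. Since $G_E$ is undistorted, it is a word in $\mathcal S$ of length at most polynomial in $L$. The product of these $k+1$ elements is $f$. So $\mathcal S$ generates $\Stab(\alpha)$, and $\|f\|_{\mathcal S}$ is at most exponential in $n$. Finally, $n\lesssim\|f\|_{\Hb(V)}$.
\end{proof}

\subsection{Small genus}
Note that a subgroup of $\Hb(V)$ which is undistorted in $\Mcg(\Sigma)$ is also undistorted in $\Hb(V)$.

\begin{lemma}\label{lem:torus}
Let $\beta$ be a component of $\alpha$ which is not a meridian. Let $\delta$ be a multimeridian, disjoint from $\beta$, which cuts $V$ into a single solid torus. If a finite index subgroup of $\Stab(\alpha)$ preserves $\delta$, then $\Stab(\alpha)$ is undistorted.
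\end{lemma}
\begin{proof}
Let $G<\Mcg(\Sigma)$ be the group fixing each curve of $\alpha$ and $\delta$ with its orientation. It is undistorted by (S5), and $G\cap\Hb(V)$ has finite index in $\Stab(\alpha)$. Each $f\in G$ induces a twist $T_\beta^{t(f)}$ on the boundary of the solid torus. As $\beta$ is not a meridian, $f$ extends over $V$ exactly if $t(f)=0$. The twist $T_\beta$ is central in $G$, so $G=(G\cap\Hb(V))\times\langle T_\beta\rangle$. Direct factors are undistorted.
\end{proof}

\begin{lemma}\label{lem:genus2}
In genus two, a non-meridian $\beta$ which is disjoint from some meridian is disjoint from exactly one non-separating meridian.
\end{lemma}
\begin{proof}
If $\beta$ misses a separating meridian, then it misses the meridian of the solid torus on the other side. So it misses a non-separating meridian. Cutting along the latter gives a solid torus in which the complement of $\beta$ is a $\pi_1$-injective annulus. Now apply Lemma~\ref{lem:unique}.
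\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}~ii)]
If $\alpha$ is a multimeridian, apply Theorem~\ref{thm:retract}. If a non-meridian component of $\alpha$ is disjoint from some meridian, apply Lemmas~\ref{lem:genus2} and~\ref{lem:torus}. In the remaining case every meridian crosses $\alpha$. By the loop theorem, each component $Y$ of $\Sigma-\alpha$ is then $\pi_1$-injective in $V$.

Let $G_0$ be the kernel of $\Stab(\alpha)\to\Out(\pi_1V)$. An element of $G_0$ preserving $Y$ acts on $\pi_1(Y)$ as conjugation by an element of its normaliser in $\pi_1(V)$. A nontrivial finitely generated subgroup of a free group has finite index in its normaliser. Hence a finite index subgroup of $G_0$ is isotopic to the identity on the interior of each $Y$, and so consists of multitwists about $\alpha$. By (S5), $G_0$ is finitely generated and undistorted in $\Mcg(\Sigma)$.

The image of $\Stab(\alpha)$ in the virtually free group $\Out(F_2)$ is finitely generated by part i), and therefore undistorted. Given $f\in\Stab(\alpha)$ of norm $n$ in $\Hb(V)$, there is thus $f'\in\Stab(\alpha)$ with the same image and $\|f'\|_{\Stab(\alpha)}\lesssim n$. Then $f^{-1}f'\in G_0$ has norm $\lesssim n$ in $\Mcg(\Sigma)$, and hence in $G_0$.
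\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
Let $A$ be the annulus. Its boundary divides $\Sigma$ into two-holed tori $Y_1,Y_2$, and $A$ cuts $V$ into handlebodies $V_1,V_2$ of genus two. As $A$ is incompressible, $\pi_1(V_i)$ injects into $\pi_1(V)$. So a curve in $Y_i$ is a meridian of $V$ exactly if it is a meridian of $V_i$.

The core of $A$ is a primitive element of $\pi_1(V)$, hence of the subgroup $\pi_1(V_i)$. It is therefore a primitive curve of $V_i$ \cite{Zie}, and in particular misses a meridian of $V_i$. By Lemma~\ref{lem:genus2}, $Y_i$ contains a unique meridian $\delta_i$ which does not separate $\partial V_i$. Thus $\Stab(\partial A)$ preserves $\delta_1\cup\delta_2$. This multimeridian cuts $V$ into a solid torus, and Lemma~\ref{lem:torus} applies.
\end{proof}

\section{Quadratically Distorted Stabilisers}\label{sec:quadratic}

In this section we prove Theorem~\ref{thm:quadratic}. Fix $g\geq3$. We first find a curve $\alpha$ on a handlebody $U$ of genus $g-1$, so that in the complement of $\alpha$ the group $\Hb(U)$ has large projections to just one annulus. We then attach a handle to $U$.

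\subsection{Construction of the curve}
Let $W$ be the orientable interval bundle over the non-orientable surface with $g-2$ crosscaps and one boundary component. This is a handlebody of genus $g-2$. Let $a,a'$ be the boundary curves of its vertical boundary annulus. Then $\partial W-(a\cup a')$ has two components, and both are $\pi_1$-injective. Attach a one-handle with one foot in each of them. Call the resulting handlebody $U$, its boundary $S$, and the meridian of the new handle $\eps$.

The surface $R=S-(a\cup a')$ is connected, and has genus $g-3$ and four boundary components. The curves $a,a'$ are not meridians. They bound an annulus in $U$, so
\[ \tau=T_aT_{a'}^{-1}\in\Hb(U). \]

\begin{lemma}\label{lem:R}
Every meridian $m$ of $U$ cuts $R$, and $d_R(m,\eps)$ is uniformly bounded.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:unique}~ii). If $m\neq\eps$ is disjoint from $\eps$, then it crosses $a\cup a'$, and all its arcs in $R$ miss $\eps$. If $m$ crosses $\eps$, then a wave of $m$ crosses $a\cup a'$. It does so at least twice, since it returns to the foot at which it started. So again some arc of $m\cap R$ misses $\eps$.
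\end{proof}

As $R$ is connected, there is a curve $b_0$ which meets $a$ once and misses $a'$. The complement of a neighbourhood of $a\cup b_0$ has genus $g-2$ and contains $a'$ as a non-separating curve. In this complement, choose a curve $\alpha_0$ which crosses $a'$. It can be taken to be non-separating in $S$ or, if $g\geq4$, separating. Let $\theta$ be a high power of a pseudo-Anosov mapping class of $R$, and put
\[ \alpha=\theta(\alpha_0),\qquad b=\theta(b_0). \]
Then $\alpha$ misses $a\cup b$ and crosses $a'$, while $b$ meets $a$ once and misses $a'$. By the choice of the power, we can make $d_R(\alpha,\eps)$ as large as we like.

\begin{lemma}\label{lem:bounded}
If $d_R(\alpha,\eps)$ is large enough, the following hold.
\begin{enumerate}[i)]
\item The components of $S-\alpha$ are $\pi_1$-injective in $U$.
\item For any marking $\mu$ of $S$, the distances $d_Z(\mu,h\mu)$ are uniformly bounded over all $h\in\Hb(U)$ and all subsurfaces $Z$ not cut by $\alpha$, other than the annulus about $a$.
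\item The stabiliser of $\alpha$ in $\Hb(U)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:R}, $\alpha$ crosses every meridian of $U$. This gives i).

It suffices to prove ii) for one marking $\mu$, which we take to contain a meridian. By Lemma~\ref{lem:R}, all $h\mu$ then project to $R$ within a bounded distance of $\eps$. Suppose that $\alpha$ does not cut $Z$. If $\partial Z$ cuts $R$, then it projects close to $\alpha$, and (S4) bounds $d_Z(\mu,h\mu)$. Otherwise $\partial Z$ consists of copies of $a$ and $a'$. Since $\alpha$ crosses $a'$ and cuts $S-a$, this forces $Z$ to be the annulus about $a$.

If $h$ fixes $\alpha$, then $d_Z(\mu,h\mu)$ is also bounded for all $Z$ cut by $\alpha$. By (S2), the stabiliser in iii) lies in finitely many cosets of $\langle T_a\rangle$. By (H4), it meets each of them at most once.
\end{proof}

\subsection{Algebraic description of the stabiliser}
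Let $F$ be the component of $S-\alpha$ containing $a\cup b$, and let $F^\circ$ be its interior. Choose a set $P=\{p_1,p_2\}$ of points in $F^\circ-(a\cup a')$, with $p_1\in b$ and $p_2\notin b$. Attach a one-handle to $U$ with feet at $p_1$ and $p_2$. This gives a handlebody $V$ of genus $g$; let $\delta$ be the meridian of the new handle. The curve $\alpha$ separates $\partial V$ exactly if it separates $S$. We will show that $\Stab(\alpha)<\Hb(V)$ is quadratically distorted.

Write $\Mcg(S,P)$ and $\Mcg(F^\circ,P)$ for the pure mapping class groups with marked points $P$, and use a bar for the maps which forget $P$. Let
\[ \Gamma=\{h\in\Mcg(S,P):\bar h\in\Hb(U)\}. \]
If $\Stab^+(\delta)<\Hb(V)$ is the group preserving $\delta$ and its sides, then cutting along $\delta$ gives an exact sequence
\[ 1\to\langle T_\delta\rangle\to\Stab^+(\delta)\to\Gamma\to1. \]
See \cite[Chapters~3, 4 and~9]{FM} for the cutting and Birman sequences. Let $B$ be the pure braid group of $F$ on the points $P$. It is the kernel of $\Mcg(F^\circ,P)\to\Mcg(F^\circ)$, and it is also a subgroup of $\Gamma$. Let $G<\Stab^+(\delta)$ be the preimage of $B$.

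\begin{lemma}\label{lem:index}
$G$ is a finite index subgroup of $\Stab(\alpha)$.
\end{lemma}
\begin{proof}
Clearly $G$ fixes $\alpha$. By Lemmas~\ref{lem:bounded}~i) and~\ref{lem:unique}~i), $\Stab(\alpha)$ preserves $\delta$. By Lemma~\ref{lem:bounded}~iii), a finite index subgroup of $\Stab(\alpha)$ preserves the sides of $\delta$ and maps trivially to $\Mcg(S)$. The image in $\Gamma$ of an element of this subgroup fixes $\alpha$ and its sides. So it comes from a mapping class of $(S-\alpha,P)$ relative to the boundary. After forgetting $P$, this class lies in the kernel of the gluing map to $\Mcg(S)$. That kernel is generated by the product of opposite twists about the two copies of $\alpha$, which is also trivial in $\Mcg(S,P)$. Hence the image lies in $B$.
\end{proof}

\subsection{The upper distortion bound}
Let $\widehat B=B\rtimes\langle T_a\rangle$ be the preimage of $\langle T_a\rangle$ in $\Mcg(F^\circ,P)$. The core of the proof is the following projection.

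\begin{proposition}\label{prop:project}
There is a map $\pi:\Gamma\to\widehat B$, equal to the identity on $B$, so that $\pi(h)^{-1}\pi(hs)$ takes finitely many values as $h$ ranges over $\Gamma$ and $s$ over a finite generating set.
\end{proposition}

The usual subsurface projection to $F-P$ is not suitable here, since it does not commute with forgetting $P$. We use a cover of the closed surface $S$ instead.

Choose a hyperbolic metric on $S$ for which $P$ misses all closed geodesics, and a finite filling set $\mu$ of simple closed geodesics, so that $p_1$ and $p_2$ lie in different complementary regions. The regions lift to convex polygons in $\HH$. Therefore:
\begin{itemize}
\item[$(*)$] Any lift of $p_1$ to $\HH$ is separated from any lift of $p_2$ by a lift of a curve of $\mu$.
\end{itemize}
This property is inherited by $h\mu$ for all $h\in\Gamma$.

Let $S_F\to S$ be the cover corresponding to $\pi_1(F)$. It consists of a copy of $F$ and of half-open annuli attached to its boundary. We mark the two lifts of $P$ in this copy of $F$, and forget all other lifts. This identifies $S_F$, with its marked points, with $(F^\circ,P)$. For $h\in\Gamma$, the lifts of the curves of $h\mu$ to $S_F$ are simple closed curves and properly embedded lines. Let $\Phi(h)$ be the set of isotopy classes of essential curves and arcs which they define in the punctured surface $F^\circ-P$.

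\begin{lemma}\label{lem:phi-bounded}
The cardinality of $\Phi(h)$, and the intersection numbers between elements of $\Phi(h)$ and elements of $\Phi(h)\cup\Phi(hs)$, are bounded independently of $h\in\Gamma$ and of the generator $s$.
\end{lemma}
\begin{proof}
The lifts of a single curve are disjoint, which bounds the cardinality.

For the intersection numbers we apply $h^{-1}$, and arrive at the following situation. We have curves $\gamma\in\mu$ and $\gamma'\in\mu\cup s\mu$, of which there are finitely many. We have the cover $S'\to S$ corresponding to the subsurface $h^{-1}F$, and points $y_1,y_2\in S'$ above $p_1,p_2$. We must bound the intersection number in $S'-\{y_1,y_2\}$ of lifts $\ell,\ell'$ of $\gamma,\gamma'$, in terms of $\gamma$ and $\gamma'$ alone.

Let $\gamma^*$ be the geodesic homotopic to $\gamma'$ in $S$, and let $\ell^*$ be its lift corresponding to $\ell'$. We claim that the geodesics $\ell$ and $\ell^*$, unless they are equal, meet in boundedly many points. The interior of the convex core of $S'$ embeds in $S$, so it contains at most $i(\gamma,\gamma^*)$ of these points. Each of the (at most two) funnels of $S'$ embeds in the annular cover of its boundary curve, and meets each of $\ell,\ell^*$ in at most two components. In the annular cover, two lifts which cross the core meet boundedly often, by (S1). A lift which is disjoint from the core meets any other lift at most twice, because its preimages in $\HH$ cut off disjoint half-planes. This proves the claim. If $\ell=\ell^*$, we push one slightly off the other.

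Now fix a generic homotopy from $\gamma^*$ to $\gamma'$ in $S$. It passes through $P$ finitely often. Hence $\gamma'$ is homotopic in $S-P$ to the loop obtained from $\gamma^*$ by inserting finitely many lassos. Each lasso runs along a track of the homotopy to a point of $P$, encircles it, and returns. We choose these lassos once and for all, transverse to $\gamma$.

Lifting, $\ell'$ is properly homotopic in $S'-\{y_1,y_2\}$ to $\ell^*$ with lifted lassos inserted. Those which encircle neither $y_1$ nor $y_2$ can be deleted. This leaves at most one lift of each lasso, and this lift meets $\ell$ no more often than the lasso meets $\gamma$. Together with the claim, this gives the bound.
\end{proof}

\begin{lemma}\label{lem:phi-fills}
Every essential, non-peripheral curve $z$ in $F^\circ-P$ crosses an element of $\Phi(h)$.
\end{lemma}
\begin{proof}
First suppose that $z$ is not null-homotopic in $F^\circ$. Then it is essential in $S$, so a lift of $z$ to $\HH$ links a lift of a curve of $h\mu$. The image of the latter in $S_F$ cannot be homotoped off $z$, even if $P$ is forgotten.

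Otherwise $z$ bounds a disc containing both marked points. Lift this disc to $\HH$. By $(*)$, the two marked points in the lifted disc are separated by a lift of a curve of $h\mu$. This separation persists under proper homotopies avoiding the two points. So the image of this line in $S_F$ cannot be homotoped off the disc in $F^\circ-P$. It is therefore essential and crosses $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:project}]
By Lemma~\ref{lem:phi-bounded}, the systems $\Phi(h)$ lie in finitely many orbits of $\Mcg(F^\circ,P)$. Choose $\pi_0(h)\in\Mcg(F^\circ,P)$ so that the systems $\pi_0(h)^{-1}\Phi(h)$ form a finite list. An element $h\in B$ is supported in $F$, and lifts to a homeomorphism of $S_F$ representing the same braid. So $\Phi(h)=h\Phi(1)$, and we take $\pi_0(h)=h$.

By Lemma~\ref{lem:phi-fills}, all systems on the list are filling. The element $\pi_0(h)^{-1}\pi_0(hs)$ moves one of them to a system which has bounded intersection with another. There are only finitely many such mapping classes.

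Now forget $P$. The elements of $\Phi(h)$ which stay essential form precisely the usual subsurface projection of $\bar h\mu$ to $F$. The inverse of $\overline{\pi_0(h)}$ carries this projection into a finite list. Hence, for a fixed marking $\nu$ of $F^\circ$, the distances
\[ d_Z\big(\overline{\pi_0(h)}\,\nu,\ \bar h\mu\big) \]
are uniformly bounded over all $h$ and all subsurfaces $Z$ of $F^\circ$. By Lemma~\ref{lem:bounded}~ii), $d_Z(\nu,\overline{\pi_0(h)}\,\nu)$ is then uniformly bounded unless $Z$ is the annulus about $a$. By (S2), the elements $\overline{\pi_0(h)}$ lie in finitely many cosets $\langle T_a\rangle f_i$. Multiplying $\pi_0(h)$ on the right by an element of a finite set, which is the identity if $h\in B$, we obtain $\pi(h)\in\widehat B$ as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:quadratic}]
The group $B$ is generated by the point-pushing subgroups $\pi_1(F-p_2,p_1)$ and $\pi_1(F-p_1,p_2)$. Conjugation by $T_a$ acts on each of them as a Dehn twist, and so has at most linear growth. Thus for each $z\in B$ there is a constant $K_z$ with
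\begin{equation}\label{eq:linear}
\|T_a^t z T_a^{-t}\|_B\leq K_z(|t|+1)\qquad\text{for all }t\in\Z.
\end{equation}

Let $f\in G$ have norm $n$ in $\Hb(V)$, and let $h\in B$ be its image. By Theorem~\ref{thm:retract}, $f$ has norm $\lesssim n$ in $\Stab^+(\delta)$. Hence there is a path $1=h_0,\ldots,h_k=h$ in the Cayley graph of $\Gamma$ with $k\lesssim n$. Write $\pi(h_j)=x_jT_a^{t_j}$ with $x_j\in B$. Then $x_0=1$, $t_0=0$ and $x_k=h$. By Proposition~\ref{prop:project}, the elements
\[ \pi(h_j)^{-1}\pi(h_{j+1})=z_jT_a^{t_{j+1}-t_j},\qquad z_j\in B, \]
lie in a fixed finite set. So $|t_j|\lesssim n$, and the $z_j$ lie in a fixed finite set. Since $x_j^{-1}x_{j+1}=T_a^{t_j}z_jT_a^{-t_j}$, inequality~\eqref{eq:linear} gives $\|h\|_B\lesssim n^2$.

Lifting a word for $h$, we can write $f=f'T_\delta^t$ with $\|f'\|_G\lesssim n^2$. Then $T_\delta^t$ has norm $\lesssim n^2$ in $\Mcg(\partial V)$, so $|t|\lesssim n^2$ by (S5). Hence $\|f\|_G\lesssim n^2$, and Lemma~\ref{lem:index} finishes the proof.
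\end{proof}

\subsection{The lower distortion bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:quadratic}]
View $\tau=T_aT_{a'}^{-1}$ as an element of $\Gamma$, and let $\sigma\in B$ be the push of $p_1$ along $b$. As $a'$ is disjoint from $a$ and $b$, we have
\[ \tau^n\sigma^n\tau^{-n}=T_a^n\sigma^nT_a^{-n}. \]
This element pushes $p_1$ along the loop $T_a^n(b)$, a total of $n$ times, and so it lies in $B$. Choose lifts $\widetilde\tau,\widetilde\sigma\in\Stab^+(\delta)$ and put
\[ f_n=\widetilde\tau^{\,n}\,\widetilde\sigma^{\,n}\,\widetilde\tau^{\,-n}\in G. \]
Then $\|f_n\|_{\Hb(V)}\lesssim n$.

Recording the homology class of the path travelled by $p_1$ defines a homomorphism $G\to B\to H_1(F;\Z)$. For suitable orientations it sends $f_n$ to $n[b]+n^2[a]$. The class $[a]$ has infinite order, because $a$ meets $b$ exactly once. Homomorphisms are Lipschitz, so $n^2\lesssim\|f_n\|_G$. By Lemma~\ref{lem:index}, the distortion of $\Stab(\alpha)$ is at least quadratic.
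\end{proof}

\end{document}
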